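\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{openproblem}{Open Problem}
\newtheorem{algo}{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{Bottleneck distortion of spanning trees and tours from rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ points of a metric space are to be joined by a spanning tree whose longest edge is as short as possible. The distances are hidden, and each point reports only the order in which it sees the others, from nearest to farthest. How close to the optimum can an algorithm come?

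For the total length of the tree, Ghassemi, Seddighin and Seddighin recently obtained approximation ratio (or \emph{distortion}) $O(\log\log n)$. We show that for the longest edge the optimal distortion is $\Theta(\sqrt{n/\log n})$. A deterministic polynomial-time algorithm attains this bound, and no randomized algorithm beats it, even on Euclidean point sets. The same bound is tight for the bottleneck traveling salesman problem.

We also consider the sum of the $k$ longest edges. The tree that our algorithm outputs has distortion $O(\sqrt{n/k}+\log n)$ for all $k$ at once, which we show is optimal up to a logarithmic factor.
\end{abstract}

\section{Introduction}

Participants in a collective decision can often say which of two options is nearer to them, even when they cannot say by how much. The \emph{metric distortion} framework measures the cost of relying on such comparisons. The participants lie in an unknown metric space, an algorithm sees only their rankings, and its output is compared with the optimum in the worst metric that explains those rankings. The framework began in voting \cite{ABP15} and has since been applied to matching and clustering (see the survey \cite{AFSV21}).

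Recent work has brought it to network design \cite{GSS26,OGO26}. There are $n$ points, each ranks the others by distance, and the algorithm must choose a spanning tree. When the objective is total length, very little is lost: distortion $O(\log\log n)$ is achievable \cite{GSS26}.

The other classical objective for a spanning tree is its \emph{bottleneck}, the length of its longest edge. This is the range that a common transmitter needs in order to connect a wireless network, and it is the egalitarian counterpart of total length. There are two reasons to expect it to behave just as well. With known distances, a minimum spanning tree is optimal for both objectives. And in voting, a rule with low distortion for the total cost automatically has low distortion for the maximum cost \cite{GHK18}. Hastings and Ramakrishnan \cite{HR25} asked whether matching behaves like voting in this respect, and left open whether its maximum cost admits constant distortion. We study the corresponding question for spanning trees.

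\begin{question}\label{q:main}
What is the optimal distortion of an ordinal algorithm for the bottleneck spanning tree problem? What about bottleneck tours?
\end{question}

Every spanning tree has bottleneck distortion at most $n-1$, by the triangle inequality. To our knowledge, no sublinear upper bound and no superconstant lower bound was known. The difficulty is that a ranking compares only pairs with a common endpoint. The two candidate edges for joining two clusters may be far apart, and whatever we learn about their relative length has to be relayed through the points between them.

\subsection{Our contributions and technical overview}

\paragraph{A tight bound.} We answer Question~\ref{q:main} for both deterministic and randomized algorithms.

\begin{theorem}\label{thm:main}
The optimal distortion for the bottleneck spanning tree problem, and for the bottleneck traveling salesman problem, is $\Theta(\sqrt{n/\log n})$. The upper bounds are attained by deterministic polynomial-time algorithms, and the lower bounds hold for randomized algorithms.
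\end{theorem}

To see where the square root comes from, scale the optimum to $1$ and take a pair of length $K$. We can relay a comparison along a path of short edges, moving from the current pair to a slightly shorter pair that shares an endpoint with it. Each move advances about $K$ edges and loses at most one unit of length, so the comparison survives for about $K^2$ edges. This already gives distortion $O(\sqrt n)$ for a simple version of Kruskal's algorithm, and Appendix~\ref{app:kruskal} shows that this version can do no better.

To gain the logarithm, in Section~\ref{sec:upper} we use the triangle inequality to restart the relay. Each restart buys another $\Omega(K^2)$ edges and weakens the comparison by a factor of $3$. When $K$ is a large multiple of $\sqrt{n/\log n}$, we can reach any point at a total loss of $O(n^{1/10})$. This is much smaller than $K$, so every pair can be measured against the ranking of one fixed point, accurately enough to tell long pairs from short ones. The result is a single order on pairs that serves every bottleneck problem whose solutions are connected and spanning.

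The lower bound in Section~\ref{sec:lower} shows that this loss is real. We take two paths and two metrics. One metric joins the paths at their left ends and the other at their right ends. The ratio of the two metrics drifts along each path so slowly that no ranking reveals it.

\paragraph{Between the bottleneck and the total length.} The \emph{top-$k$ cost} of a tree is the sum of its $k$ longest edges. Our lower bound extends to $\Omega(\sqrt{m/\log m})$ for this cost, where $m=n/k$. In Section~\ref{sec:topk} we show that the tree from Theorem~\ref{thm:main} has top-$k$ distortion $O(\sqrt{m}+\log n)$ for every $k$ simultaneously. For general $k$ these bounds differ by a factor of at most $O(\log n)$, and we do not close that gap.

\subsection{Related work}

The closest work is that of Ghassemi, Seddighin and Seddighin \cite{GSS26}. They give a Kruskal-inspired algorithm with distortion $O(\log\log n)$ for total length, show that it is exact on tree metrics, and prove a deterministic lower bound of $3/2$. The paper \cite{OGO26} studies the same model for the total length of spanning trees and for cuts. Greedy algorithms that repeatedly select an undominated edge were analyzed earlier for maximization problems by Anshelevich and Sekar \cite{AS16} and by Abramowitz and Anshelevich \cite{AA18}. Our admissible orders are the analogous notion for minimization.

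For one-sided matching with the total cost objective, the published bounds are $\Omega(\log n)$ \cite{ACR23} and $O(n^{\log_4 3})$ \cite{CHHHR26}. For the maximum cost, \cite{HR25} proves an upper bound of $O(n^{1.58})$ and a lower bound of $7$. The idea of letting one participant's ranking stand in for distances appears in the RepMatch mechanism of Anari, Charikar and Ramakrishnan \cite{ACR23}. Linear programs over all consistent metrics are a standard tool in voting \cite{GKM17}. Reducing bottleneck problems to threshold graphs and their powers is due to Hochbaum and Shmoys \cite{HS86}.

Work on ordinal embedding asks when comparisons determine a point set, typically for dense samples of a Euclidean domain \cite{KL14,AC17}. We allow arbitrary finite metrics, which rankings are far from determining.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation and terminology.} Let $V$ be a set of $n\ge 3$ points. A \emph{profile} gives, for each $x\in V$, a strict ranking of $V\setminus\{x\}$. A \emph{pair} is a two-element subset of $V$, and for $e=\{u,v\}$ we write $d(e)=d(u,v)$. Logarithms are base $2$ unless written $\ln$.

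\paragraph{Metric spaces.} A metric $d$ on $V$ is \emph{consistent} with the profile if $d(x,y)\le d(x,z)$ whenever $x$ ranks $y$ before $z$. We allow distinct points to be at distance zero, although our lower bounds do not use this. If $d$ and $\delta$ are consistent with the same profile, then
\begin{equation}\label{eq:basic}
d(x,y)<d(x,z)\quad\Longrightarrow\quad \delta(x,y)\le\delta(x,z)\qquad\text{for all }x,y,z\in V.
\end{equation}

\paragraph{Costs and distortion.} For a set $H$ of pairs and $1\le k\le n-1$, let $\cost_k(H,d)$ be the sum of the $k$ largest lengths in $H$. Let $\OPT_k(d)$ be its minimum over spanning trees, which a minimum spanning tree attains for every $k$. An algorithm maps a profile to a possibly random spanning tree $T$. It has \emph{top-$k$ distortion} at most $D$ if $\mathbb E[\cost_k(T,d)]\le D\cdot\OPT_k(d)$ for every profile and every consistent $d$. The case $k=1$ is the \emph{bottleneck distortion}. The definition for tours (Hamiltonian cycles) is the same, with the optimal tour as the benchmark. If $\OPT_1(d)=0$ then all distances vanish, so we assume that it is positive.

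\paragraph{Orders on pairs.} Given a linear order on pairs, \emph{Kruskal's algorithm} scans them in that order and keeps each pair that joins two components. When it reaches a pair $e$, its components are those of the graph of all pairs before $e$.

\begin{definition}
A linear order on pairs is \emph{admissible} if, for every consistent $d$, whenever $e$ and $f$ share an endpoint and $d(e)<d(f)$, the pair $e$ comes before $f$.
\end{definition}

An admissible order is easy to find. Draw an arc from $\{x,y\}$ to $\{x,z\}$ whenever $x$ ranks $y$ before $z$, and list the strongly connected components in topological order. Every consistent metric is nondecreasing along arcs. So if $e,f$ share an endpoint and $d(e)<d(f)$, there is an arc from $e$ to $f$ and no path back, and $e$ is listed first.

\section{Distortion upper bound}\label{sec:upper}

Fix any point $c\in V$, and set
\[
h=\Big\lceil 3\sqrt{n/\log n}\,\Big\rceil,\qquad I=\Big\lfloor \frac{n}{2h^2}\Big\rfloor,\qquad \Lambda=2\cdot 3^{I}.
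\]
Since $I\le(\log n)/18$, we have $\Lambda\le 2n^{1/10}$. Since $\log n<n^{4/5}$, it follows that
\begin{equation}\label{eq:params}
\Lambda+1\le 3n^{1/10}<h.
\end{equation}

The algorithm scores a pair by counting the points whose distance from $c$ is certain to be at most $\Lambda$ times the length of that pair.

\begin{center}
\fbox{\parbox{5.6in}{
\begin{algo}[\textsc{Yardstick}]\label{alg:main}\upshape
For each pair $e$, compute
\[
S(e)=\{x\in V:\ \delta(c,x)\le\Lambda\,\delta(e)\text{ for every consistent metric }\delta\}.
\]
Sort the pairs by increasing $|S(e)|$, breaking ties by any admissible order. Run Kruskal's algorithm on the sorted list.
\end{algo}}}
\end{center}

The consistent metrics form a polyhedral cone described by $O(n^3)$ inequalities. We have $x\notin S(e)$ exactly when this cone contains a $\delta$ with $\delta(c,x)-\Lambda\delta(e)\ge1$. This is a linear program, so the algorithm runs in polynomial time.

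The sorted order is itself admissible. Indeed, if $e,f$ share an endpoint and $d(e)<d(f)$, then (\ref{eq:basic}) gives $S(e)\subseteq S(f)$, and a tie is broken in favor of $e$.

\begin{theorem}\label{thm:order}
Let $d$ be consistent and let $t\ge\OPT_1(d)$. In the order computed by \textsc{Yardstick}, every pair of length at most $t$ comes before every pair of length at least $4ht$.
\end{theorem}

The main step is to show that a pair which is long in one consistent metric controls, in every consistent metric, the distances in a large ball around $c$.

\begin{lemma}\label{lem:relay}
Let $d$ and $\delta$ be consistent metrics with $\OPT_1(d)\le1$, and let $e$ be a pair with $d(e)\ge4h$. Then every $x$ with $d(c,x)<h$ satisfies $\delta(c,x)\le\Lambda\,\delta(e)$.
\end{lemma}

\begin{proof}
Call a point $y$ \emph{$(r,a)$-tame} if $d(y,z)<r$ implies $\delta(y,z)\le a$ for all $z$. By (\ref{eq:basic}),
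\begin{equation}\label{eq:tame}
\text{if $d(x,y)\ge r$ and $\delta(x,y)\le a$, then $y$ is $(r,a)$-tame.}
\end{equation}
Let $u$ be an endpoint of $e$. Since $\OPT_1(d)\le 1$, there is a path $u=x_0,x_1,\dots,x_m=c$ with $m<n$ and $d(x_i,x_{i+1})\le1$ for all $i$.

For each $a>\delta(e)$ we define the \emph{$a$-walk}, a sequence of indices starting with $i_0=0$. Suppose that $i_j$ is defined and $j<2h$. If $\delta(x_{i_j},x_i)\le a$ for all $i\ge i_j$, the walk \emph{finishes}. Otherwise it \emph{hops} to $i_{j+1}=i-1$, where $i$ is the first index after $i_j$ with $\delta(x_{i_j},x_i)>a$. If the walk makes $2h$ hops, we stop it, call $a$ \emph{slow}, and write $p(a)=i_{2h}$.

We show by induction that $x_{i_j}$ is $(4h-j,a)$-tame. For $j=0$ this is (\ref{eq:tame}) applied to $e$. If it holds for $j$ and the walk hops, then tameness gives $d(x_{i_j},x_{i_{j+1}+1})\ge4h-j$. Hence
\[
d(x_{i_j},x_{i_{j+1}})\ge 4h-j-1\qquad\text{and}\qquad \delta(x_{i_j},x_{i_{j+1}})\le a,
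\]
and (\ref{eq:tame}) completes the step. The first inequality also shows that every hop advances the index by at least $4h-j-1\ge 2h$. In particular, $p(a)\ge4h^2$ when $a$ is slow.

\begin{claim}\label{claim:triple}
If $a$ and $3a$ are both slow, then $p(3a)\ge p(a)+2h^2$.
\end{claim}

Let $i_0<\dots<i_{2h}$ be the $a$-walk. For an index $s<p(a)$, let $j(s)\in\{0,\dots,2h-1\}$ be defined by $i_{j(s)}\le s<i_{j(s)+1}$. Both $x_s$ and $x_{s+1}$ are within $\delta$-distance $a$ of $x_{i_{j(s)}}$. Consider a hop of the $3a$-walk from $s$ to $s'$ with $s'<p(a)$. The triangle inequality for $\delta$ gives
\[
3a<\delta(x_s,x_{s'+1})\le a+\big(j(s')-j(s)\big)a+a,
\]
so $j(s')\ge j(s)+2$. This cannot happen $h$ times in a row, since $j(\cdot)\le2h-1$. So the $3a$-walk is at index $p(a)$ or beyond after its first $h$ hops. Each of its remaining $h$ hops advances by at least $2h$, which proves the claim.

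Now fix $a_0>\delta(e)$. If $a_0,3a_0,\dots,3^Ia_0$ were all slow, Claim~\ref{claim:triple} would give $p(3^Ia_0)\ge2h^2(I+1)>n$, which is impossible. So the $a$-walk finishes for some $a\le3^Ia_0$. The point $y$ at which it finishes is $(2h,a)$-tame and has $\delta(y,c)\le a$.

Let $d(c,x)<h$. If $d(c,y)\ge h$, then (\ref{eq:basic}) gives $\delta(c,x)\le\delta(c,y)\le a$. Otherwise $d(y,x)<2h$, so tameness gives $\delta(y,x)\le a$, and thus $\delta(c,x)\le2a$. In both cases $\delta(c,x)\le\Lambda a_0$. Letting $a_0$ decrease to $\delta(e)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Scale $d$ so that $t=1$, and take pairs $f,e$ with $d(f)\le1$ and $d(e)\ge4h$. Taking $\delta=d$ in the definition of $S(f)$, and applying Lemma~\ref{lem:relay} to $e$, we get
\[
S(f)\subseteq\{x:d(c,x)\le\Lambda\}\subseteq\{x:d(c,x)<h\}\subseteq S(e).
\]
We check that the middle inclusion is strict. Some endpoint of $e$ is at distance at least $2h>\Lambda$ from $c$. Follow a path with steps of length at most $1$ from $c$ to this endpoint. The first point at distance more than $\Lambda$ from $c$ is at distance at most $\Lambda+1$, which is less than $h$ by (\ref{eq:params}). Therefore $|S(f)|<|S(e)|$.
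\end{proof}

\begin{corollary}\label{cor:upper}
Let $\mathcal F$ be any nonempty family of connected spanning graphs on $V$. Let $H\in\mathcal F$ be a member whose last pair, in the order computed by \textsc{Yardstick}, is as early as possible. Then for every consistent $d$,
\[
\cost_1(H,d)\le4h\cdot\min_{H^*\in\mathcal F}\cost_1(H^*,d).
\]
In particular, \textsc{Yardstick} has bottleneck distortion at most $4h$, and a tour with bottleneck distortion at most $12h$ can be found in polynomial time.
\end{corollary}

\begin{proof}
Let $H^*$ be optimal and let $t=\cost_1(H^*,d)$. Since $H^*$ is connected and spanning, $t\ge\OPT_1(d)$. No pair of $H$ comes after the last pair of $H^*$, so by Theorem~\ref{thm:order} every pair of $H$ is shorter than $4ht$. When $\mathcal F$ is the family of spanning trees, Kruskal's algorithm outputs such an $H$.

For tours, recall that every tree $T$ on at least three vertices has a cyclic ordering of its vertices in which consecutive vertices are at most three edges apart in $T$. Such an ordering can be found in polynomial time \cite{Sek60,HS86}. Apply this to the output of \textsc{Yardstick}. The resulting tour has bottleneck at most $12h\cdot\OPT_1(d)$, and every tour has bottleneck at least $\OPT_1(d)$.
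\end{proof}

\section{Distortion lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $m=n/k$ be larger than a suitable absolute constant. Every randomized algorithm for spanning trees has top-$k$ distortion $\Omega(\sqrt{m/\log m})$. Every randomized algorithm for tours has bottleneck distortion $\Omega(\sqrt{n/\log n})$.
\end{theorem}

\begin{proof}
For an integer $K\ge2$, write $B=\lceil K\log K\rceil$. Take the largest $K$ with $(k+1)(4KB+2K+1)\le n$, so that $K=\Theta(\sqrt{m/\log m})$.

Arrange the points into $k+1$ disjoint paths, each with at least $4KB+2K$ edges. From left to right, divide the edges of each path into blocks
\[
L_B,\ \dots,\ L_1,\ C,\ R_1,\ \dots,\ R_B.
\]
Each $L_j$ and each $R_j$ has exactly $2K$ edges. The central block $C$ has the remaining edges, of which there are at least $2K$. We define two metrics.
\begin{itemize}
\item For $d_1$, edges in $L_j$ have length $(1+1/K)^{-j}$, and all other edges have length $1$. The left ends of the paths are joined to an auxiliary hub by edges of length $1/2$.
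\item For $d_2$, edges in $R_j$ have length $(1+1/K)^{-j}$, and all other edges have length $1$. The right ends are joined to an auxiliary hub by edges of length $1/2$.
\end{itemize}
In each case $d_i(x,y)$ is the minimum of $K$ and the distance between $x$ and $y$ in the resulting tree. The hub is not a point of $V$. Since $(1+1/K)^K\ge2$, the edges of $L_B$ have length at most $1/K$ in the first tree. Reversing all the paths exchanges the two metrics.

Call $x$ a \emph{left point} if it has at least $K$ central edges to its right, and a \emph{right point} otherwise. A right point has at least $K$ central edges to its left. For a left point $x$, all edges to its left and the first $K$ edges to its right have length $1$ in the second tree. Hence
\begin{equation}\label{eq:left}
d_2(x,y)=\begin{cases}\min\{K,g\}&\text{if $y$ is $g$ edges from $x$ on the same path,}\\ K&\text{if $y$ is on another path.}\end{cases}
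\end{equation}

\begin{claim}\label{claim:agree}
There are no points $x,y,z$ with $d_2(x,y)<d_2(x,z)$ and $d_1(x,y)>d_1(x,z)$.
\end{claim}

The statement is unchanged when the two metrics are exchanged, so we may assume that $x$ is a left point. Suppose that $d_2(x,y)<d_2(x,z)$. By (\ref{eq:left}), $y$ is on the path of $x$, at some number $g<K$ of edges from it. The point $z$ is either at least $g+1$ edges away on that path, or on another path.

The path edges within $K$ steps of $x$ meet at most two consecutive blocks. So in the first tree their lengths lie in $[w,(1+1/K)w]$ for some $w$, and
\[
d_1(x,y)\le g(1+1/K)w\le(g+1)w.
\]
If the route from $x$ to $z$ in the first tree begins with $g+1$ edges of the path of $x$, it has length at least $(g+1)w$, and so $d_1(x,y)\le d_1(x,z)$. Otherwise $z$ is on another path and $x$ is at most $g$ edges from the left end. Then all edges between $x$ and $y$ lie in $L_B$, so $d_1(x,y)\le g/K<1\le d_1(x,z)$. This proves the claim.

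Let each point rank the others by increasing $d_1+d_2$, breaking ties arbitrarily. By Claim~\ref{claim:agree}, both $d_1$ and $d_2$ are consistent with this profile.

In either metric, the path edges together with $k$ pairs joining the appropriate ends form a spanning tree whose edges have length at most $1$. So $\OPT_k(d_i)\le k$ for $i=1,2$. On the other hand, a pair $\{x,z\}$ joining two different paths has length $K$ in $d_2$ if $x$ is a left point, and in $d_1$ if $x$ is a right point. Every connected spanning graph $H$ contains at least $k$ such pairs, so
\[
\cost_k(H,d_1)+\cost_k(H,d_2)\ge kK.
\]
The algorithm sees the same profile in both metrics. In one of them its expected cost is therefore at least $kK/2$, and its distortion is at least $K/2$.

For tours, take $k=1$. In either metric the two paths join into a single path with steps of length at most $1$. Visiting its odd positions in order, and then its even positions in reverse, gives a tour with bottleneck at most $2$. The distortion is thus at least $K/4$.
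\end{proof}

Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\begin{remark}[Euclidean point sets]
For $k=1$, each $d_i$ has the form $\min\{K,|s-s'|\}$ for points $s,s'$ on a line. Let $\tau(\xi)=\max\{0,1-2|\xi|/K\}$, and map $s$ to the function $\tau(\cdot-s)\in L^2(\mathbb R)$. The distance between two images is $\phi(|s-s'|)$, where $\phi(r)=\|\tau-\tau(\cdot-r)\|_2$. The function $\phi$ is nondecreasing, because $\tau$ is even and unimodal. It equals $\sqrt{2K/3}$ for $r\ge K$, and it satisfies $\phi(r)\le r\|\tau'\|_2=2r/\sqrt K$. So $\phi\circ d_1$ and $\phi\circ d_2$ are Euclidean, are consistent with the same profile, and have $\phi(K)/\phi(1)\ge K/\sqrt6$ and $\phi(K)/\phi(2)\ge K/(2\sqrt6)$. Both bottleneck lower bounds therefore hold for point sets in $\mathbb R^n$.
\end{remark}

\section{Top-$k$ costs}\label{sec:topk}

The next result uses only admissibility, so it applies to \textsc{Yardstick}.

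\begin{theorem}\label{thm:topk}
For every $k$, Kruskal's algorithm on any admissible order has top-$k$ distortion at most $11\sqrt{n/k}+16\ln n$.
\end{theorem}

\begin{proof}
Fix a consistent $d$ and a minimum spanning tree $T^*$, and let $t=\OPT_k(d)/k$. Call an edge of $T^*$ \emph{heavy} if it is longer than $t$, and \emph{light} otherwise. There are fewer than $k$ heavy edges, so their total length is at most $kt$. The average edge of $T^*$ has length at most $t$, so all distances are at most $nt$.

Let $T$ be the output, and let $N(\ell)$ be the number of its edges of length at least $\ell$. We will show that
\begin{equation}\label{eq:count}
N(\ell)\le\frac{22\,nt^2}{\ell^2}+\frac{16\,kt}{\ell}\qquad\text{for all }\ell\ge8t.
\end{equation}
With $\ell_0=8t\sqrt{n/k}$, this gives
\[
\cost_k(T,d)=\int_0^{nt}\min\{k,N(\ell)\}\,d\ell\le k\ell_0+\frac{22\,nt^2}{\ell_0}+16\,kt\ln n\le\big(11\sqrt{n/k}+16\ln n\big)kt,
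\]
as required.

To prove (\ref{eq:count}), assume that $N(\ell)\ge1$, and delete the edges of length at least $\ell$ from $T$. This leaves $N(\ell)+1$ pieces. For a piece $U$, let $w(U)$ be the total length of the heavy edges with an endpoint in $U$. These quantities sum to at most $2kt$, so at most $16kt/\ell$ pieces have $w(U)\ge\ell/8$. It suffices to show that every other piece has at least $\ell^2/(22t^2)$ points.

Fix $U$ with $w(U)<\ell/8$. Let $e=\{u,v\}$ be the earliest deleted edge that touches $U$, with $u\in U$ and $v\notin U$. When Kruskal's algorithm reaches $e$, the component $U'$ of $u$ is contained in $U$. Admissibility gives the following property.
\begin{quote}
$(*)$ If $y\in U'$ is an endpoint of a pair of length $g$ that is no later than $e$, then every point at distance less than $g$ from $y$ lies in $U'$.
\end{quote}

Let $u=x_0,x_1,\dots,x_q=v$ be the path in $T^*$. Start with $i_0=0$ and $g_0=d(e)\ge\ell$. We maintain that $x_{i_j}$ lies in $U'$ and, as long as $g_j\ge\ell/2$, is an endpoint of a pair of length $g_j$ that is no later than $e$.

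While $g_j\ge\ell/2$, let $i$ be the first index after $i_j$ with $d(x_{i_j},x_i)\ge g_j$. It exists by $(*)$, because $v\notin U'$. Set $i_{j+1}=i-1$ and $g_{j+1}=d(x_{i_j},x_{i_{j+1}})<g_j$. By $(*)$, the points $x_{i_j},\dots,x_{i_{j+1}}$ lie in $U'$. If $g_{j+1}>0$, then $i_{j+1}>i_j$, and admissibility places $\{x_{i_j},x_{i_{j+1}}\}$ before $e$. Call $\{x_{i-1},x_i\}$ the \emph{exit edge} of this step. It has an endpoint in $U$, and its length is at least $g_j-g_{j+1}$.

Let $J$ be the first index with $g_J<\ell/2$. The $J$ exit edges have total length more than $\ell/2$, counted with multiplicity. Since $i_1<\dots<i_{J-1}\le i_J$, no edge is counted more than twice. The heavy exit edges thus contribute less than $\ell/4$, and the light ones more than $\ell/4$. So $J>\ell/(4t)$, and $J-1\ge\ell/(8t)$.

Each of the first $J-1$ steps covers a subpath inside $U$ of length at least $\ell/2$. Heavy edges account for less than $\ell/8$ of this length, so the subpath has at least $3\ell/(8t)$ light edges. These subpaths are edge-disjoint, and therefore
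\[
|U|\ge\frac{\ell}{8t}\cdot\frac{3\ell}{8t}\ge\frac{\ell^2}{22t^2}.\qedhere
\]
\end{proof}

\section{Discussion}

With known distances, one spanning tree is optimal for both total length and bottleneck. With rankings, the best distortions for the two objectives are $O(\log\log n)$ and $\Theta(\sqrt{n/\log n})$. The top-$k$ costs interpolate between them, and two questions remain.

\begin{openproblem}
Is the optimal top-$k$ distortion $\Theta(\sqrt{m/\log m})$, where $m=n/k$, whenever $m\ge2$?
\end{openproblem}

Theorem~\ref{thm:topk} is within $O(\sqrt{\log m})$ of this bound for $k\le n/\log^2n$. For $k$ close to $n$, the bound of \cite{GSS26} is better than ours. Removing the remaining factor seems to require several reference points, each measuring the pairs near it.

\begin{openproblem}[\cite{HR25}]
What is the optimal distortion for the maximum cost in one-sided metric matching?
\end{openproblem}

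Our upper bound does not answer this question. Lemma~\ref{lem:relay} needs a path of short edges from any pair to the reference point. An optimal spanning tree or tour supplies such a path, but an optimal matching does not.

\appendix

\section{Lower bound against an arbitrary admissible order}\label{app:kruskal}

By Theorem~\ref{thm:topk}, every admissible order gives bottleneck distortion $O(\sqrt n)$. We show that admissibility alone does not give the optimal bound.

\begin{proposition}
For $n=6K^2$, there are a profile and an admissible order on which Kruskal's algorithm has bottleneck distortion at least $K$.
\end{proposition}

\begin{proof}
Let $L=3K^2$. Place the points $-L,\dots,-1,1,\dots,L$ in this order on a path, and let $d$ be the number of edges between two points, truncated at $K$. Then $\OPT_1(d)=1$. Call a pair $\{i,j\}$ \emph{early} if $i$ and $j$ have the same sign and $4(i-j)^2\le|i+j|$. Call $\{-L,L\}$ early as well. List the early pairs by increasing length, followed by all other pairs by increasing length. Let each point rank the others according to this list, which makes the list admissible.

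To see that $d$ is consistent, we check that if $\{x,y\}$ is early and $d(x,z)<d(x,y)$ with $z\ne x$, then $\{x,z\}$ is early. By symmetry, let $x>0$.

Suppose first that $y=x\pm g$ is positive. Then $4g^2\le2x+g$, which forces $g\le x$. So $z=x\pm g'$ is positive, for some $1\le g'<g$. Since $4g'^2+g'\le4g^2-g\le2x$, the pair $\{x,z\}$ is early.

The other case is $x=L$ and $y=-L$. Then $z=L-g'$ with $g'<K$, and $4g'^2+g'\le2L$, so again $\{x,z\}$ is early.

The only early pair joining a negative point to a positive one is $\{-L,L\}$. Kruskal's algorithm therefore keeps it, and its length is $K$.
\end{proof}

\end{document}
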